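\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mc}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Plurisubharmonicity via the maximum principle]{Characterizations of plurisubharmonic functions and Griffiths positivity via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng, Wang, Zhang and Zhou showed that the multiple $L^p$-extension property forces an upper semicontinuous function to be plurisubharmonic, and a singular Finsler metric to be Griffiths positive. We derive both results, for every $p>0$, from the maximum modulus principle on a disc. Each proof consists of one chain of inequalities followed by an $m$-th root.
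\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note gives a simpler proof of the converse to the Ohsawa--Takegoshi extension theorem found by Deng, Wang, Zhang and Zhou \cite{DWZZ}, both for functions and for vector bundles.

Let us begin with the statement for functions. If $\varphi$ is plurisubharmonic (p.s.h.\ for short) on a bounded pseudoconvex domain, then by \cite{OT} a value prescribed at one point extends to a holomorphic function with an $L^2$ bound for the weight $e^{-m\varphi}$, and the constant in the bound does not depend on $m$. The main theorem of \cite{DWZZ} says that no other upper semicontinuous weight behaves in this way, even if the constant may grow subexponentially.

\begin{thm}[{\cite[Theorem 1.1]{DWZZ}}]\label{thm:intro-function}
Fix $p>0$, a domain $D\subset\mc^n$ and an upper semicontinuous function $\varphi:D\to[-\infty,+\infty)$, $\varphi\not\equiv-\infty$. Let $C_m$ be positive constants with $\frac1m\log C_m\to0$. Suppose that for every $m\geq1$ and every point $z_0$ at which $\varphi$ is finite, some $f_m\in\mathcal O(D)$ satisfies
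\begin{equation}\label{eq:ext-function}
f_m(z_0)=1,\qquad \int_D|f_m|^pe^{-m\varphi}\leq C_me^{-m\varphi(z_0)}.
\end{equation}
Then $\varphi$ is p.s.h.
\end{thm}

The version for vector bundles uses the following notion from \cite{DWZZ}. The metrics involved are described in \S\ref{sec:metrics}.

\begin{defn}\label{def:extension}
Let $p>0$, and let $E$ be a holomorphic vector bundle with a singular Finsler metric $h$ over a bounded domain $D\subset\mc^n$. The pair $(E,h)$ has the \emph{multiple $L^p$-extension property} if there are positive constants $C_m$ with $\frac1m\log C_m\to0$ such that, for all $m\geq1$, $z_0\in D$ and nonzero $a\in E_{z_0}$ of finite norm, some $f_m\in H^0(D,E^{\otimes m})$ satisfies
\begin{equation}\label{eq:ext-bundle}
f_m(z_0)=a^{\otimes m},\qquad \int_D|f_m|^p\leq C_m|a|^{mp}.
\end{equation}
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{DWZZ}}]\label{thm:intro-bundle}
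Suppose that $(E,h)$ has the multiple $L^p$-extension property for some $p>0$, and that $|u|$ is upper semicontinuous for every local holomorphic section $u$ of $E^*$. Then $\log|u|$ is p.s.h.\ for every such $u$; that is, $(E,h)$ is positively curved in the sense of Griffiths.
\end{thm}

We now review the known proofs, which are of two kinds. Those of the first kind follow Demailly's regularization \cite{Dem92}. In \cite{DWZZ} one forms the $L^p$ Bergman kernels of the weights $m\varphi$, proves that they are continuous and log-plurisubharmonic, and recovers $\varphi$ as a limit of regularized upper envelopes. Theorem \ref{thm:intro-bundle} is then reduced to Theorem \ref{thm:intro-function} with the help of the Ohsawa--Takegoshi theorem. Recently Liu \cite{Liu} reproved Theorem \ref{thm:intro-bundle} by carrying out such an approximation for the Finsler metric itself.

Proofs of the second kind follow an argument of Guan and Zhou \cite{GZ}. They are due to Deng, Ning and Wang \cite[Theorem 1.5]{DNW} for functions and to Deng, Ning, Wang and Zhou \cite{DNWZ} for bundles. These are the simplest earlier proofs known to us, and the closest to ours. One first shows that the mean value inequality on holomorphic cylinders characterizes p.s.h.\ functions, by collapsing cylinders onto discs and applying Fatou's lemma. One then obtains that inequality from Jensen's inequality and the mean value inequality for $\log|f_m|$ on cylinders.

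The kernels and the cylinders address the same difficulty. The hypothesis controls integrals over open subsets of $\mc^n$, while plurisubharmonicity is a condition on circles, which have measure zero. Our observation is that the difficulty disappears if $\varphi$ is compared with a polynomial rather than with its own averages. An inequality $\varphi<\re Q$ on a circle automatically persists on an open neighborhood of it. There the hypothesis bounds the holomorphic function $f_me^{-mQ/p}$, and the maximum principle carries the bound to the center. The neighborhood may be very thin, but this costs only a constant independent of $m$, which the $m$-th root removes.

Thus no approximation of $\varphi$, no criterion on cylinders and no Jensen inequality is needed. Only the two textbook facts recorded in Lemmas \ref{lem:criterion} and \ref{lem:center} are used, and we prove both.

\begin{rem}
The ingredients of the argument are not new. Multiplying by $e^{-Q}$ and applying the maximum principle is the classical way to prove that $\log|f|$ is subharmonic \cite[\S1.6]{Hor}. Removing a constant by taking powers and roots is the device usually attributed to Landau. Testing an estimate for the weights $m\varphi$ against exponentials is in the spirit of Berndtsson's one-variable converse to H\"ormander's theorem \cite{Ber98}. The pairing $\langle u^{\otimes m},f_m\rangle$ comes from \cite{DWZZ}, and the mean value inequality for the $p$-th power of a holomorphic function is also used in \cite{DWZZ,Liu}. Our contribution is to combine them into a direct proof.
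\end{rem}

\begin{rem}
In \cite{DWZZ}, Theorem \ref{thm:intro-function} is applied to the variation of Bergman kernels and to the positivity of direct images. Those applications use only its statement, and we do not repeat them.
\end{rem}

\section{Singular Finsler metrics on holomorphic vector bundles}\label{sec:metrics}

Here we fix the definitions needed for Theorem \ref{thm:intro-bundle}. They are those of \cite{DWZZ}, written in terms of norms. The section plays no role in the proof of Theorem \ref{thm:intro-function}.

\begin{defn}
A \emph{singular Finsler metric} $h$ on a holomorphic vector bundle $E\to D$ is given by a function $|\cdot|:E\to[0,+\infty]$ with $|ca|=|c|\,|a|$ for $c\in\mc$ and $a\in E$, where $0\cdot\infty=0$. The induced metrics on $E^*$ and $E^{\otimes m}$ are
\begin{align*}
|\xi|&=\sup\{|\langle\xi,a\rangle|:a\in E_z,\ |a|\leq1\}, &&\xi\in E_z^*,\\
|f|&=\sup\{|\langle\xi_1\otimes\cdots\otimes\xi_m,f\rangle|:\xi_j\in E_z^*,\ |\xi_j|\leq1\}, &&f\in E_z^{\otimes m}.
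\end{align*}
\end{defn}

About the metric on $E^{\otimes m}$ we shall use only the following immediate consequence of its definition:
\begin{equation}\label{eq:pairing}
|\langle\xi^{\otimes m},f\rangle|\leq|f|\qquad\text{whenever }|\xi|\leq1.
\end{equation}
When $h$ is Hermitian, \eqref{eq:pairing} also holds for the usual Hermitian metric on $E^{\otimes m}$, so that choice is covered as well.

\section{Characterization of plurisubharmonic functions and positively curved vector bundles}

Throughout this section, a \emph{disc} with center $z_0$ is a set
$$\Delta=\{z_0+\zeta b:\zeta\in\mc,\ |\zeta|\leq1\},\qquad b\in\mc^n\setminus\{0\},$$
and $\partial\Delta$ is the circle $|\zeta|=1$. Polynomials are holomorphic polynomials on $\mc^n$. The constant $-\infty$ counts as a p.s.h.\ function.

\subsection{The case of functions}

We prove Theorem \ref{thm:intro-function} in a slightly stronger form.

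\begin{thm}\label{thm:function}
Let $p>0$ and let $\varphi:D\to[-\infty,+\infty)$ be upper semicontinuous on an open set $D\subset\mc^n$. Suppose that for each $z_0$ with $\varphi(z_0)>-\infty$ there are $f_m\in\mathcal O(D)$ and $C_m>0$ $(m\geq1)$, both allowed to depend on $z_0$, such that \eqref{eq:ext-function} holds and $\liminf C_m^{1/m}\leq1$. Then $\varphi$ is p.s.h.
\end{thm}

Two standard facts are needed. The first is one of the usual equivalent definitions of subharmonicity \cite[Theorem 1.6.3]{Hor}, read on complex lines.

\begin{lem}\label{lem:criterion}
An upper semicontinuous function $\varphi:V\to[-\infty,+\infty)$ on an open set $V\subset\mc^n$ is p.s.h.\ provided that, for every disc $\Delta\subset V$ with center $z_0$ and every polynomial $Q$,
$$\varphi<\re Q\ \text{ on }\partial\Delta\quad\Longrightarrow\quad\varphi(z_0)\leq\re Q(z_0).$$
\end{lem}

\begin{proof}
Let $\chi\geq\varphi$ be a continuous real function on $\partial\Delta$ and let $\epsilon>0$. Real trigonometric polynomials are dense in the continuous real functions on the circle, so there is a polynomial $Q$ with $\chi<\re Q<\chi+\epsilon$ on $\partial\Delta$. Hence $\varphi(z_0)\leq\re Q(z_0)$. The right side is the mean of $\re Q$ on $\partial\Delta$, which is at most $\epsilon$ plus the mean of $\chi$. Taking the infimum over $\chi$ and $\epsilon$ bounds $\varphi(z_0)$ by the mean of $\varphi$ on $\partial\Delta$.
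\end{proof}

\begin{lem}\label{lem:center}
Let $U\subset V\subset\mc^n$ be open, and let $\Delta\subset V$ be a disc with center $z_0$ and $\partial\Delta\subset U$. There is a constant $A$ such that
$$|g(z_0)|^p\leq A\int_U|g|^p\qquad\text{for all }g\in\mathcal O(V)\text{ and }p>0.$$
\end{lem}

\begin{proof}
Choose $r>0$ with $B(w,r)\subset U$ for all $w\in\partial\Delta$, and let $1/A$ be the volume of such a ball. The maximum principle gives $w\in\partial\Delta$ with $|g(z_0)|\leq|g(w)|$. Since $|g|^p$ is subharmonic, $|g(w)|^p\leq A\int_{B(w,r)}|g|^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:function}]
Let $\Delta\subset D$ be a disc with center $z_0$, and let $\varphi<\re Q$ on $\partial\Delta$. By Lemma \ref{lem:criterion} it is enough to show $\varphi(z_0)\leq\re Q(z_0)$, so we may assume $\varphi(z_0)>-\infty$. The set $U=\{\varphi<\re Q\}$ is open and contains $\partial\Delta$. Lemma \ref{lem:center}, applied to $g=f_me^{-mQ/p}$, gives
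$$e^{-m\re Q(z_0)}\leq A\int_U|f_m|^pe^{-m\re Q}\leq A\int_D|f_m|^pe^{-m\varphi}\leq AC_me^{-m\varphi(z_0)},$$
with $A$ independent of $m$. Take $m$-th roots and use $\liminf(AC_m)^{1/m}\leq1$ to get $\varphi(z_0)\leq\re Q(z_0)$.
\end{proof}

\subsection{The case of vector bundles}

The same argument proves Theorem \ref{thm:intro-bundle}, with no reduction to the case of functions. Again the constants need not be uniform.

\begin{thm}\label{thm:bundle}
Let $p>0$, and let $E$ be a holomorphic vector bundle with a singular Finsler metric over an open set $D\subset\mc^n$, such that local holomorphic sections of $E^*$ have upper semicontinuous norm. Suppose that for each $z_0\in D$ and each nonzero $a\in E_{z_0}$ of finite norm there are $f_m\in H^0(D,E^{\otimes m})$ and $C_m>0$ $(m\geq1)$, both allowed to depend on $z_0$ and $a$, such that \eqref{eq:ext-bundle} holds and $\liminf C_m^{1/m}\leq1$. Then $\log|u|$ is p.s.h.\ for every holomorphic section $u$ of $E^*$ over an open set $V\subset D$.
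\end{thm}

\begin{proof}
Let $\Delta\subset V$ be a disc with center $z_0$, let $\log|u|<\re Q$ on $\partial\Delta$, and put $v=e^{-Q}u$. By Lemma \ref{lem:criterion} it is enough to show $|v(z_0)|\leq1$. The set $U=\{z\in V:|v(z)|<1\}$ is open and contains $\partial\Delta$. Let $a\in E_{z_0}$ be nonzero with $|a|\leq1$. Applying Lemma \ref{lem:center} to $g=\langle v^{\otimes m},f_m\rangle\in\mathcal O(V)$, and then \eqref{eq:pairing} and \eqref{eq:ext-bundle}, we get
$$|\langle v(z_0),a\rangle|^{mp}\leq A\int_U|\langle v^{\otimes m},f_m\rangle|^p\leq A\int_D|f_m|^p\leq AC_m,$$
with $A$ independent of $m$. Taking $m$-th roots as before gives $|\langle v(z_0),a\rangle|\leq1$. The supremum over $a$ gives $|v(z_0)|\leq1$.
\end{proof}

\begin{rem}
Upper semicontinuous functions are normally not allowed the value $+\infty$. Theorem \ref{thm:bundle} remains true if the norms $|u|$ are allowed this value, because they are then automatically finite. Indeed, fix $z_0\in V$ and let $\ell$ be a nonconstant affine function vanishing at $z_0$. The norm of $\ell u$ vanishes at $z_0$, so it is finite nearby. Hence $|u|$ is finite, and therefore bounded, on the boundary of a small disc centered at $z_0$ and transverse to $\{\ell=0\}$. The argument above, with $Q$ a large constant, shows that $|u(z_0)|\leq e^{\re Q}<+\infty$.
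\end{rem}

\begin{rem}
The rank of $E$ does not enter the proof. It applies to bundles of infinite rank, with any completion of $E^{\otimes m}$ for which \eqref{eq:pairing} holds and the pairings $\langle v^{\otimes m},f_m\rangle$ are holomorphic. Note also that both proofs use $f_m$ only near $\Delta$, and its integral only near $\partial\Delta$.
\end{rem}

\end{document}
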